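\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Quadrics with jet determination of high order]{A short proof of the existence of quadrics with jet determination of arbitrarily high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregorovi\v c and Meylan showed that for every $n\ge2$ there are Levi nondegenerate quadrics whose automorphisms are determined by their $n$-jets but not by their $(n-1)$-jets. We give an elementary proof of their theorem, in all the dimensions and codimensions that they obtain. We first write down a polynomial automorphism which agrees with the identity up to order $n-1$. Then we check that the $n$-th Segre set has interior points, which implies that $n$-jets suffice. No Lie theory is used. As a complement, we show that the codimension of any such quadric is at least $\lfloor n^2/4\rfloor$.
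\end{abstract}

\maketitle

\section{Introduction}

Fix a point $p$ of a generic real-analytic submanifold $M\subset\C^N$ of codimension $k$. By the \emph{jet order} of $M$ at $p$ we mean the least $n$ such that germs at $p$ of biholomorphisms sending $M$ to $M$ are determined by their $n$-jets. For $k=1$ there is the classical result of Cartan, Tanaka, and Chern and Moser.

\begin{thm}[\cite{CM}]
A real-analytic hypersurface has jet order at most $2$ wherever its Levi form is nondegenerate.
\end{thm}

For Levi generating, Levi nondegenerate submanifolds, the bound $2$ remains valid when $k\le3$ (see \cite{B22,Tu}), and the bound $k+1$ holds in general \cite{BER99}. Meylan \cite{Me} found a quadric of codimension $5$ in $\C^9$ for which $2$-jets do not suffice. Gregorovi\v c and Meylan \cite[Theorem 18]{GM} then obtained quadrics of any prescribed jet order $n\ge2$, in every codimension $k>n^2/4$ if $n$ is even and $k>n(n-1)/2$ if $n$ is odd. Their proof identifies the Lie algebra of infinitesimal automorphisms. It uses the Tanaka prolongation, a graded Levi decomposition, and highest weight representations of $\mathfrak{su}(m,m+1)$ and $\mathfrak{so}(n,n+2)$. The vector fields of top weight are written out there only for $n=3,4$.

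We prove this theorem (Theorem \ref{main} below) for the same quadrics, up to linear changes of coordinates, without computing their automorphism algebras. There are two steps. In the first, we write the equations in exterior algebra, where $z\wedge z=0$ yields a closed formula for an automorphism of degree $n$. This shows that $(n-1)$-jets do not suffice. In the second, we observe that almost every point is joined to the origin by a chain of $n$ Segre varieties. Each link of the chain costs one derivative, so $n$-jets do suffice.

The propagation of jets along Segre sets is due to Baouendi, Ebenfelt and Rothschild \cite{BER96,BER99} and Zaitsev \cite{Za}. We include the short proof that is available for quadrics. The closest precedent for the first step is the case $n=3$. Beloshapka \cite{B26} found a quadric of codimension $4$ in $\C^8$ with an explicit cubic vector field, and Aminev and Beloshapka \cite{AB} verified its tangency by recognizing a squared modulus, as we do for all odd $n$. The contributions of this note to the proof are the formulas for general $n$ and the observation that the Segre set bound is exact for these quadrics.

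Section 2 illustrates the first step on Meylan's quadric. Section 3 bounds the jet order by means of Segre sets (Proposition \ref{upper}). Section 4 carries out both steps for every $n$ (Lemmas \ref{shear} and \ref{fill}), and Section 5 deduces the theorem. Sections 3--5 contain the complete proof. Section 6 is a complement on the size of the codimension.

\section{The Example}

Take as coordinates on $\C^9$ two columns $z,\zeta\in\C^2$, a $2\times2$ matrix $W$ and a scalar $t$. Meylan's quadric is linearly equivalent to
\[
W-W^*=2i\,zz^*,\qquad \Imm t=2\Ree(z^*\zeta).
\]
Put $D=\det W$, and let $\adj W$ be the adjugate matrix. On the quadric,
\[
\bar D=\det(W-2i\,zz^*)=D-2i\,z^*(\adj W)z,
\]
that is, $z^*(\adj W)z=\Imm D$. The map
\[
(z,\zeta,W,t)\longmapsto\bigl(z,\ \zeta+D\,(\adj W)z,\ W,\ t+D^2\bigr)
\]
therefore adds $2\Ree D\,\Imm D$ to both sides of the last equation. So it preserves the quadric. It has the $3$-jet of the identity, and it is not the identity.

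\section{Quadric models and Segre sets}

It is convenient to absorb the factor $2i$ into the Levi form and to write a quadric as
\begin{equation}\label{quadric}
M=\{Z=(z,w)\in\C^c\times\C^k:\ w-\bar w=B(z,z)\},
\end{equation}
where $B(x,y)\in\C^k$ is linear in $x$, antilinear in $y$, and $\overline{B(x,y)}=-B(y,x)$. The quadric is \emph{nondegenerate} if the values of $B$ span $\C^k$ and $B(x,\cdot)=0$ only for $x=0$. Affine automorphisms act transitively on $M$, so we work at the origin.

Write $Z\sim Z'$ if $w-\bar w'=B(z,z')$, that is, if $Z$ lies on the Segre variety of $Z'$. This relation is symmetric. The \emph{Segre set} $S_n$ consists of the endpoints of all chains
\[
0=Z_0\sim Z_1\sim\dots\sim Z_n .
\]
In such a chain $z_1,\dots,z_n$ can be chosen freely, and they determine the $w_j$. We have $w_0=w_1=0$. Subtracting the equations $Z_j\sim Z_{j-1}$ and $Z_{j-2}\sim Z_{j-1}$ gives
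\[
w_j-w_{j-2}=B(z_j-z_{j-2},\,z_{j-1}).
\]
Hence, with $m=\lfloor n/2\rfloor$, the set $S_n$ consists of the points
\begin{equation}\label{segre}
\Bigl(x_0+\sum_{j=1}^m x_j,\ \sum_{j=1}^m B(x_j,y_j)\Bigr),\qquad x_j,y_j\in\C^c,
\end{equation}
where $x_0=0$ for even $n$ and $x_0$ is arbitrary for odd $n$.

\begin{prop}\label{upper}
If $M$ is nondegenerate and $S_n$ has an interior point, then the jet order of $M$ is at most $n$.
\end{prop}

\begin{proof}
We say that a function has order $\ge j$ at a point if its derivatives of order less than $j$ vanish there. Composing one germ with the inverse of another, we may assume that $F=\id+(a,b)$ preserves $M$ and that $(a,b)$ has order $\ge n+1$ at $0$. We must show that $(a,b)=0$.

The pairs $Z\sim Z'$ are parametrized by $(Z,\bar z')$, and $\bar Z'$ is holomorphic in these parameters. For such pairs, the equation $F(Z)\sim F(Z')$ reads
\begin{equation}\label{reflection}
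b(Z)-B\bigl(a(Z),z'\bigr)=\overline{b(Z')}+B\bigl(z+a(Z),\,a(Z')\bigr).
\end{equation}
Both sides are holomorphic in $(Z,\bar z')$. They agree on the maximally totally real submanifold $\{Z=Z'\in M\}$. So \eqref{reflection} holds for all $Z\sim Z'$ in some open neighbourhood $U$ of $0$.

Let $P\sim P'$ be points of $U$, and suppose that $(a,b)$ has order $\ge j+1$ at $P'$. Then the right side of \eqref{reflection} has order $\ge j+1$ at the pair $(P,P')$, and so does the left side. Differentiating the left side in $\bar z'$, we see that $B(a(Z),y)$ has order $\ge j$ at $P$ for every $y\in\C^c$. By nondegeneracy $a$ has order $\ge j$ at $P$, and then so does $b$. By induction, $(a,b)$ vanishes at the endpoint of every chain of length $n$ contained in $U$.

Now let $(z,w)\in S_n$. For small real $s$, the dilation $(z,w)\mapsto(sz,s^2w)$ carries a chain ending at $(z,w)$ to a chain in $U$. Thus $(a,b)(sz,s^2w)=0$ for small $s$. The coefficient of each power of $s$ is therefore a polynomial in $(z,w)$ that vanishes on $S_n$. Since $S_n$ has an interior point, all these polynomials are zero.
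\end{proof}

\section{The construction of Examples}

Fix $n\ge2$ and put $m=\lfloor n/2\rfloor$. Extend the conjugation of $V=\C^n$ to the exterior algebra $\Lambda V$, and identify $\Lambda^nV$ with $\C$ by the standard basis. Powers of bivectors are exterior powers. Choose a subspace $E\subset V$ as follows:
\[
E=V\quad\text{if $n$ is odd},\qquad V=E\oplus\bar E\quad\text{if $n$ is even}.
\]
Let $A\subset\Lambda^2V$ be the span of the bivectors $x\wedge\bar y$ with $x,y\in E$. Its dimension is $n(n-1)/2$ for odd $n$ and $m^2$ for even $n$. It is invariant under conjugation, so it has a real basis.

Fix a Hermitian inner product on $E$, linear in the first argument. Define $M_n$ in the space of all $(z,\zeta,w,t)\in E\times E\times A\times\C$ by
\begin{equation}\label{Mn}
w-\bar w=z\wedge\bar z,\qquad \Imm t=\Imm\langle\zeta,z\rangle .
\end{equation}
This is a quadric \eqref{quadric} of CR dimension $2\dim E$ and codimension $\dim A+1$, with
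\[
B\bigl((x,\xi),(y,\eta)\bigr)=\bigl(x\wedge\bar y,\ \langle\xi,y\rangle-\langle x,\eta\rangle\bigr).
\]
The values of $B$ span $A\times\C$, and its last component alone has trivial kernel. So $M_n$ is nondegenerate.

\begin{lem}\label{shear}
The quadric $M_n$ is preserved by a biholomorphism
\[
(z,\zeta,w,t)\longmapsto\bigl(z,\ \zeta+f(z,w),\ w,\ t+g(w)\bigr),
\]
where $(f,g)$ is a nonzero homogeneous polynomial map of degree $n$.
\end{lem}

\begin{proof}
Any map of this form is invertible. It preserves $M_n$ provided that $\Imm g=\Imm\langle f,z\rangle$ on $M_n$. Since $(z\wedge\bar z)^2=0$, the first equation of \eqref{Mn} gives
\begin{equation}\label{binomial}
\bar w^m=w^m-m\,w^{m-1}\wedge z\wedge\bar z\qquad\text{on }M_n.
\end{equation}
For $\alpha\in\Lambda^{n-1}V$, define $\alpha^\sharp\in E$ by $\langle\alpha^\sharp,y\rangle=\alpha\wedge\bar y$ for all $y\in E$. The map $\alpha\mapsto\alpha^\sharp$ is complex linear.

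If $n=2m$, then $D=w^m$ is a scalar. Put
\[
f=mD\,(w^{m-1}\wedge z)^\sharp,\qquad g=D^2 .
\]
By \eqref{binomial}, $\langle f,z\rangle=D(D-\bar D)=g-|D|^2$ on $M_n$, as required. Also $g\ne0$ at $w=\sum e_j\wedge\bar e_j$, where $e_1,\dots,e_m$ is a basis of $E$.

If $n=2m+1$, then $\varphi=w^m\wedge z$ is a scalar. Put
\[
f=\varphi\,(w^m)^\sharp,\qquad g=0 .
\]
By \eqref{binomial}, $\bar\varphi=\bar w^m\wedge\bar z=w^m\wedge\bar z$ on $M_n$. So $\langle f,z\rangle=|\varphi|^2$ is real there, as required. To see that $f\ne0$, take the standard basis of $V$ and set $w=e_1\wedge e_2+\dots+e_{2m-1}\wedge e_{2m}$ and $z=e_n$. Then $\langle f,z\rangle=\varphi^2\neq0$.
\end{proof}

\begin{lem}\label{fill}
The Segre set $S_n$ of $M_n$ contains every point with $z\ne0$ and $w\ne0$.
\end{lem}

\begin{proof}
By \eqref{segre}, we have to solve
\[
z=\sum_{j=0}^m x_j,\quad w=\sum_{j=1}^m x_j\wedge\bar y_j,\quad
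\zeta=\sum_{j=1}^m\xi_j,\quad t=\sum_{j=1}^m\bigl(\langle\xi_j,y_j\rangle-\langle x_j,\eta_j\rangle\bigr)
\]
with vectors in $E$, and with $x_0=0$ if $n$ is even. Consider the first two equations. If $n$ is even, choose a basis $x_1,\dots,x_m$ of $E$ with sum $z$. Then $A=\sum_j x_j\wedge\bar E$, so the $y_j$ exist. If $n$ is odd, write $w$ as a sum of $m$ decomposable bivectors, which is possible for every bivector in dimension $2m+1$, and then choose $x_0$.

Next take any $\xi_j$ with sum $\zeta$. Since $w\ne0$, one of $x_1,\dots,x_m$ is nonzero, and the last equation can be solved for the corresponding $\eta_j$.
\end{proof}

\section{Examples of jet determination of arbitrarily high order}

\begin{thm}[Gregorovi\v c and Meylan \cite{GM}]\label{main}
Let $n\ge2$. A nondegenerate quadric of codimension $k$ in $\C^N$ with jet order exactly $n$ exists in each of the following cases:
\begin{enumerate}
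\item $n=2m$, \ $k>m^2$, \ and $N=2k-m^2+2m-1$;
\item $n$ is odd, \ $k>\frac12n(n-1)$, \ and $N=2k-\frac12n^2+\frac52n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The assumption on $k$ says that $k\ge k_0$, where $k_0=\dim A+1$ is the codimension of $M_n$. Let $M$ be the product of $M_n$ with $k-k_0$ copies of the sphere $\{\Imm w=|z|^2\}\subset\C^2$. This is a nondegenerate quadric of codimension $k$ in a space of dimension $2\dim E+2k-k_0$, which equals $N$ in both cases.

Extend the map of Lemma \ref{shear} by the identity on the spheres. It has the $(n-1)$-jet of the identity and is not the identity. So the jet order of $M$ is at least $n$.

By \eqref{segre}, the set $S_n$ of a sphere contains $\{z\ne0\}$, and the set $S_n$ of a product is the product of the sets $S_n$ of the factors. By Lemma \ref{fill}, the set $S_n$ of $M$ has interior points. By Proposition \ref{upper}, the jet order of $M$ is at most $n$.
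\end{proof}

\begin{rem}
The quadrics $M_3\subset\C^{10}$ and $M_4\subset\C^9$ are the two basic examples of \cite{GM}. In Lemma \ref{shear} we may multiply $(f,g)$ by any real number. Hence $f\,\partial_\zeta+g\,\partial_t$ is an infinitesimal automorphism of $M_n$, of degree $n$ and of weight $2n-2$.
\end{rem}

\begin{rem}
The restriction $n\ge2$ is implicit in \cite{GM}. The statement would fail for $n=k=1$, because every hyperquadric admits the automorphism $(z,w)\mapsto(z,w)/(1-w)$, which has the $1$-jet of the identity.
\end{rem}

\section{The size of the codimension}

This section is not needed for Theorem \ref{main}. It records two further consequences of the method.

\begin{rem}
For $n=2m+1$ the codimension can be lowered to $(m+1)^2$. Take a basis $e_1,\bar e_1,\dots,e_m,\bar e_m,e_{m+1}$ of $V$ with $e_{m+1}$ real, and let $E$ be the span of $e_1,\dots,e_{m+1}$. Elements $w=\sum w_{ij}\,e_i\wedge\bar e_j$ of $A$ are then square matrices of size $m+1$ in which the last diagonal entry is ignored. So $\dim A+1=(m+1)^2$.

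The proof of Lemma \ref{shear} applies, with $f\neq0$ at $w=\sum_{j\le m}e_j\wedge\bar e_j$, $z=e_{m+1}$. If the leading $m\times m$ minor of $w$ is nonzero, the ignored entry can be chosen so that the matrix has rank $m$. Then $w=\sum_{j=1}^m x_j\wedge\bar y_j$ with $x_j,y_j\in E$, and the proof of Lemma \ref{fill} applies to such $w$. So the jet order is again $n$. For $n=3$ this is the quadric of \cite{B26}.
\end{rem}

On the other hand, the codimension must grow quadratically with $n$. We have not found the following bound in the literature. Its proof combines the computation behind Terracini's lemma with a classical argument on spaces of matrices of bounded rank \cite{Fl}.

\begin{prop}
Let $n\ge2$. If a nondegenerate quadric of codimension $k$ has jet order at least $n$, then $k\ge\lfloor n^2/4\rfloor$.
\end{prop}

\begin{proof}
Given $v_1,v_2,\ldots\in\C^c$, put $T_0=0$ and
\[
T_j=T_{j-1}+B(v_j,\C^c)\quad(j\text{ odd}),\qquad T_j=T_{j-1}+B(\C^c,v_j)\quad(j\text{ even}).
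\]
Choose each $v_j$ in turn so as to maximize $d_j=\dim T_j/T_{j-1}$.

By \eqref{segre}, the sets $S_{2r+1}$ and $S_{2r+2}$ are the images of the maps
\[
\Bigl(z,\ \sum_{j=1}^rB(x_j,y_j)\Bigr)\qquad\text{and}\qquad\Bigl(z,\ \sum_{j=1}^rB(x_j,y_j)+B(z,y)\Bigr),
\]
in which all variables are free. Take $x_j=v_{2j-1}$, $y_j=v_{2j}$ and $z=v_{2r+1}$. With $z$ held fixed, the differentials of the second components have images $T_{2r}$ and $T_{2r+1}$, respectively. So if $T_{n-2}=\C^k$, then $S_{n-1}$ has an interior point, which Proposition \ref{upper} excludes. Since the values of $B$ span $\C^k$, it follows that $d_1,\dots,d_{n-1}\ge1$.

We claim that $d_{j+2}<d_j$ for $j\le n-3$. Let $j$ be odd; the even case is symmetric. The space $K=\{y:B(v_j,y)\in T_{j-1}\}$ has codimension $d_j$. We have $B(\C^c,K)\subset T_j$. Indeed, suppose that $B(x,y)\notin T_j$ with $y\in K$, and let $s\ne0$ be small. Modulo $T_{j-1}$, the image of $B(v_j+sx,\cdot)$ contains $B(x,y)$ and $d_j$ vectors close to a basis of $T_j/T_{j-1}$. This contradicts the maximality of $d_j$.

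Since $d_{j+1}\ge1$, it follows that $v_{j+1}\notin K$. Now $B(v_{j+2},\cdot)$ maps $K+\C v_{j+1}$, a space of codimension $d_j-1$, into $T_{j+1}$. This proves the claim. Therefore
\[
k\ \ge\ d_{n-1}+d_{n-2}+\dots+d_1\ \ge\ \sum_{j=1}^{n-1}\lceil j/2\rceil=\lfloor n^2/4\rfloor. \qedhere
\]
\end{proof}

Together with Theorem \ref{main}, this shows that the largest jet order of a nondegenerate quadric of codimension $k\ge2$ lies between $2\lfloor\sqrt{k-1}\rfloor$ and $\sqrt{4k+1}$.

\end{document}
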